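\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\V}{{\cal V}}
\newcommand{\G}{{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\I}{{\cal I}}
\newcommand{\J}{{\cal J}}
\newcommand{\C}{{\cal C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}: }
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\title{\bf M2 to D2 and back for every metric 3-Lie algebra and every Lie bialgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the relation between the Bagger-Lambert-Gustavsson (BLG) model and the D2-brane theory for every finite-dimensional metric 3-Lie algebra, with no condition on its signature or centre. This includes all Manin triples. We prove that, modulo its 2-solvable radical, a 3-Lie algebra is the sum of an algebra of $A_4$ type and an algebra built from a semisimple Lie algebra $\G$. When certain free fields are set to constants, the BLG equations project exactly onto those of the $A_4$ models and of $N=8$ Yang-Mills theory with gauge algebra $\G$. Conversely, every smooth solution of these theories lifts to a global smooth solution of the BLG model, and the lift requires only linear equations. Every Lie bialgebra gives a Manin triple of 3-Lie algebras for which both directions hold with the Drinfeld double as Yang-Mills algebra. Finally, in any signature the Chern-Simons level vanishes on every compact simple subalgebra other than $su(2)$. This restricts the WZW models that a BLG model can induce.
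\end{abstract}

\section{Introduction}
M-theory on a circle is type IIA string theory, so a model of multiple M2-branes should be related to the $N=8$ Yang-Mills theory of D2-branes. The BLG model \cite{BL,Gus} assigns an $N=8$ Chern-Simons-matter theory to each metric 3-Lie algebra \cite{Fil}. For a positive definite metric the only nonabelian building block is $A_4$ \cite{Euclid}. Mukhi and Papageorgakis \cite{MP} showed that a large expectation value turns this model into $SU(2)$ Yang-Mills theory, up to corrections. Other gauge algebras were obtained from a non-metric 3-Lie algebra \cite{GNP} and from the Lorentzian algebras \cite{Lor}. For the latter the reduction is exact, and it can be reversed \cite{EMP} by the duality of \cite{NS}. Metric 3-Lie algebras have been classified in index one and two \cite{dM1,dM2}. The most general reduction to D2-branes known to us is that of de Medeiros, Figueroa-O'Farrill, M\'endez-Escobar and Ritter \cite{dM3} (see also \cite{HMS}), which covers the algebras with a maximally isotropic centre. Beyond these cases there are a recursive description by double extensions \cite{dM2} and a Levi decomposition \cite{Ling,BWL}. Neither identifies the Yang-Mills theories contained in the model.

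Aali-Javanangrouh and Rezaei-Aghdam \cite{AR} proposed to pass from M2 to D2 and back by means of bialgebras. They wrote the BLG model on one special Manin triple of 3-Lie algebras, extracted Yang-Mills terms from part of its Lagrangian, and argued for a relation with an $N=(4,4)$ WZW model. They also asked for a classification of such M2-models. Manin triples of 3-Lie algebras have been studied algebraically in \cite{BGS,DBG}. They have split signature, and in split signature a maximally isotropic centre contains every bracket. So the theorem of \cite{dM3} does not reach any Manin triple with a semisimple Yang-Mills sector.

In this paper we establish the passage from M2 to D2 and back for all finite-dimensional metric 3-Lie algebras, at the level of the full classical field equations. We first classify all 3-Lie algebras modulo their 2-solvable radical (Theorem 1). We then show that the fields in the radical obey a finite sequence of linear equations, which can always be solved globally (Theorem 2). It follows that every BLG model consists of $A_4$ models and D2-models, followed by these linear equations, and that no solution of the former is obstructed by the latter (Theorem 3). No limit is taken and no term is dropped. As applications we construct an M2-model from every Lie bialgebra, and we extend the restriction to $su(2)$ of \cite{Euclid} to all signatures, as a statement about Chern-Simons levels (Theorem 4).

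Section two fixes the notation for the BLG model. Section three contains the basic example and the classification. In section four we prove the correspondence in both directions, and apply it to Manin triples and to WZW models. The appendix describes how the invariant metric behaves on a D2 factor.

\section{BLG model}
All algebras are finite-dimensional, and real unless stated otherwise. A 3-Lie algebra $\V$ has an alternating trilinear bracket such that every map $\ad(x,y)=[x,y,\cdot\,]$ is a derivation. These maps span a Lie algebra $\fg(\V)$, the gauge algebra of the model. We use the fundamental identity in the two forms
\begin{align}
[a,\ad(x,y)]&=\ad(ax,y)+\ad(x,ay),\qquad a\in\fg(\V),\label{FI1}\\
\ad([x,y,z],w)&=\ad(x,y)\ad(z,w)+\ad(y,z)\ad(x,w)+\ad(z,x)\ad(y,w).\label{FI2}
\end{align}
Applied to a vector $m$, the second says that $\ad(w,m)$ is a derivation. The ideals of $\V$ are its $\fg(\V)$-submodules. For fixed $w$, the bracket $[x,y]_w=[w,x,y]$ makes $\V$ a Lie algebra $\V_w$. By (\ref{FI1}), $x\mapsto\ad(w,x)$ is a homomorphism $\V_w\to\fg(\V)$.

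The algebra is metric if it has a nondegenerate symmetric form for which $\langle[x,y,z],w\rangle$ is alternating. Its index is the largest dimension of a totally isotropic subspace. The formula
\begin{equation}
\kappa(a,\ad(x,y))=\langle ax,y\rangle\label{kappa}
\end{equation}
then defines a nondegenerate invariant symmetric form on $\fg(\V)$ \cite{dM4}.

The fields are $\V$-valued scalars $X^I$ $(I=1,\dots,8)$, a $\V$-valued Majorana spinor $\Psi$ with $\Gamma^{012}\Psi=-\Psi$, and a $\fg(\V)$-valued gauge field $\hat A_\mu$. We put $D_\mu=\partial_\mu+\hat A_\mu$ and $\hat F_{\mu\nu}=[D_\mu,D_\nu]$. The world volume has signature $(-++)$, so that $\epsilon^{\mu\nu\rho}\epsilon_{\mu\nu\sigma}=-2\delta^\rho_\sigma$. The Lagrangian is \cite{BL}
\begin{align}
L={}&-\tfrac12\langle D_\mu X^I,D^\mu X^I\rangle+\tfrac i2\langle\bar\Psi,\Gamma^\mu D_\mu\Psi\rangle
+\tfrac i4\langle\bar\Psi,\Gamma_{IJ}[X^I,X^J,\Psi]\rangle\nonumber\\
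&-\tfrac1{12}\langle[X^I,X^J,X^K],[X^I,X^J,X^K]\rangle\nonumber\\
&+\tfrac12\epsilon^{\mu\nu\rho}\kappa\big(\hat A_\mu,\partial_\nu\hat A_\rho+\tfrac13[\hat A_\nu,\hat A_\rho]\big),\label{Lag}
\end{align}
and its equations of motion are
\begin{align}
&\Gamma^\mu D_\mu\Psi+\tfrac12\Gamma_{IJ}[X^I,X^J,\Psi]=0,\label{E1}\\
&D^\mu D_\mu X^I=R^I:=\tfrac i2[\bar\Psi,X^J,\Gamma_{IJ}\Psi]-\tfrac12[X^J,X^K,[X^I,X^J,X^K]],\label{E2}\\
&\hat F_{\mu\nu}=-\epsilon_{\mu\nu\rho}J^\rho,\qquad
J_\mu:=\ad(X^I,D_\mu X^I)+\tfrac i2\ad(\bar\Psi,\Gamma_\mu\Psi).\label{E3}
\end{align}
These equations do not contain the metric, so they make sense for any 3-Lie algebra. By a solution we mean a smooth solution on all of $\RR^{1,2}$, with no condition at infinity. The field components lie in a fixed finite-dimensional Grassmann algebra and are multiplied in the order written. Thus (\ref{E1})-(\ref{E3}) is a finite system of real differential equations.

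If $\V$ is metric, the matter part of (\ref{Lag}) is gauge invariant and $\kappa$ is nondegenerate. Noether's identity therefore gives
\begin{equation}
D_\mu J^\mu=0\quad\text{whenever (\ref{E1}) and (\ref{E2}) hold,}\label{Noether}
\end{equation}
for an arbitrary gauge field $\hat A_\mu$.

\section{3-Lie algebras modulo the radical}
\head{Definition}For an ideal $\I$ of $\V$ put $\I_0=\I$ and $\I_{n+1}=[\I_n,\I_n,\V]$. These subspaces are ideals. $\I$ is \emph{2-solvable} if $\I_n=0$ for some $n$ \cite{Kas}. Sums and extensions of 2-solvable ideals are 2-solvable. Hence there is a largest one, the \emph{radical} ${\cal N}$, and $\V/{\cal N}$ has zero radical. We call $\V/{\cal N}$ the \emph{core} of $\V$.
\medskip

The Levi decomposition of \cite{Ling} refers to Filippov's radical, which is defined with $[\I_n,\I_n,\I_n]$ and can be larger. A Lorentzian algebra equals its Filippov radical, so that decomposition does not detect D2-branes.

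\subsection{An example}
Let $\G$ be a Lie algebra over $\KK=\RR$ or $\CC$. Write $\lambda(x)\in\KK$ and $\pi x\in\G$ for the two components of a vector $x$ in $\C(\G)=\KK\oplus\G$. The bracket
\begin{equation}
[x,y,z]=\lambda(x)[\pi y,\pi z]+\lambda(y)[\pi z,\pi x]+\lambda(z)[\pi x,\pi y]\ \in\G\label{CG}
\end{equation}
makes $\C(\G)$ a 3-Lie algebra \cite{ALMY,GNP}. Its gauge algebra consists of the maps
\begin{equation}
(a\,|\,b):\ x\mapsto[a,\pi x]+\lambda(x)b,\qquad a\in\G,\quad b\in[\G,\G],
\end{equation}
where $a$ matters only modulo the centre of $\G$. One has
\begin{align}
\ad(x,y)&=\big(\lambda(x)\pi y-\lambda(y)\pi x\,\big|\,[\pi x,\pi y]\big),\label{adC}\\
[(a\,|\,b),(a'\,|\,b')]&=\big([a,a']\,\big|\,[a,b']-[a',b]\big).\label{comC}
\end{align}
If $\G$ is real and metric, the Lorentzian algebra \cite{Lor} is ${\cal A}_\G=\RR u\oplus\G\oplus\RR v$. Here $u,v$ are null and orthogonal to $\G$, $\langle u,v\rangle=1$, $v$ is central, and
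\begin{equation}
[u,x,y]=[x,y],\qquad[x,y,z]=-\langle[x,y],z\rangle v,\qquad x,y,z\in\G.\label{Lorentz}
\end{equation}
Thus ${\cal A}_\G/\RR v=\C(\G)$.

Now let $\G=\bigoplus_\alpha\G_\alpha$ be real semisimple, with simple ideals $\G_\alpha$. Its centroid, the algebra of endomorphisms commuting with $\ad\,\G$, is $K(\G)=\bigoplus_\alpha\KK_\alpha$. Here $\KK_\alpha=\CC$ if $\G_\alpha$ is a complex Lie algebra regarded as real, and $\KK_\alpha=\RR$ otherwise, for example if $\G_\alpha$ is compact. For a real subspace $U\subset K(\G)$ containing $1$, define the subalgebra
\begin{equation}
\C(\G,U)=U\oplus\G\ \subset\ \bigoplus_\alpha\C(\G_\alpha).
\end{equation}
Its bracket is (\ref{CG}), with $\lambda=(\lambda_\alpha)$ taking values in $U$. By (\ref{adC}) and (\ref{comC}), its gauge algebra is the semidirect product of $\G$ with an abelian copy of $\G$.

\subsection{Classification}
The algebra $A_4$ has brackets $[e_a,e_b,e_c]=\epsilon_{abcd}e_d$ and gauge algebra $so(4)$. We use Ling's theorem that its complexification is the only simple complex 3-Lie algebra \cite{Ling}. A real 3-Lie algebra ${\cal S}$ is \emph{of $A_4$ type} if its complexification is a direct sum of $m\geq0$ copies of this algebra.

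\head{Theorem 1}{\em The core of any 3-Lie algebra $\V$ has the form
\begin{equation}
\V/{\cal N}\cong{\cal S}\oplus\C(\G,U),\label{core}
\end{equation}
where ${\cal S}$ is of $A_4$ type, $\G$ is semisimple or zero, and $1\in U\subset K(\G)$. The quotient of $\fg(\V)$ by its solvable radical is $\fg({\cal S})\oplus\G$. Conversely, every algebra of the form (\ref{core}) is the core of a metric 3-Lie algebra.}
\medskip

The proof needs two lemmas. On $E=\V\oplus\fg(\V)$ consider the three bilinear products $ax$, $\ad(x,y)$ and $[a,b]$. By an ideal of $E$ we mean the sum of a subspace of $\V$ and a subspace of $\fg(\V)$ which contains every product with a factor in it.

\head{Lemma 1}{\em Let $\I$ be a 2-solvable ideal of $\V$. There is a chain of ideals $\J_0\supset\J_1\supset\dots\supset\J_s=0$ of $E$ such that $E/\J_0=(\V/\I)\oplus\fg(\V/\I)$, and such that every product of two elements of $\J_k$ lies in $\J_{k+1}$. In particular, the kernel of $\fg(\V)\to\fg(\V/\I)$ is solvable.}

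\head{Proof}Put $\fk_n=\{a\in\fg(\V):a\V\subset\I_n\}$ and $\fk_n'=\ad(\I_n,\V)+\fk_{n+1}$. These are ideals of $\fg(\V)$, and $\ad(\I_n,\V)\subset\fk_n'\subset\fk_n$. Hence
\[
\J_{2n}=\I_n\oplus\fk_n,\qquad\J_{2n+1}=\I_n\oplus\fk_n'
\]
is a descending chain of ideals of $E$. It ends at zero, and $E/\J_0$ is as stated.

By (\ref{FI1}), $[\fk_n,\fg(\V)]\subset\ad(\I_n,\V)$. This gives the claim for $\J_{2n}$. An element of $\fk_n'$ maps $\V$ into $\I_n$ and $\I_n$ into $\I_{n+1}$, so $[\fk_n',\fk_n']\subset\fk_{n+1}$. Also $\ad(\I_n,\I_n)\subset\fk_{n+1}$. This gives the claim for $\J_{2n+1}$.\done

\head{Lemma 2}{\em Let $\M$ be a minimal ideal of a complex 3-Lie algebra $\V$, with $[\M,\M,\V]\neq0$.

a) If $[\M,\M,\M]\neq0$, then $\M$ is the complexified $A_4$, and $\V$ is the direct sum of the ideals $\M$ and $\M'=\{x:[\M,\M,x]=0\}$.

b) If $[\M,\M,\M]=0$, take any $u$ with $[u,\M,\M]\neq0$. Then $[x,y]=[u,x,y]$ makes $\M$ a simple Lie algebra. There are linear maps $\lambda:\V\to\CC$ and $\pi:\V\to\M$ such that
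\begin{equation}
[w,x,y]=\lambda(w)[x,y],\qquad[u,w,x]=[\pi w,x]\qquad(w\in\V,\ x,y\in\M).\label{lampi}
\end{equation}
The map $(\lambda,\pi):\V\to\C(\M)$ is a homomorphism, and it is the identity on $\M$.}

\head{Proof}Let $\fh$ be the restriction of $\fg(\V)$ to $\M$. It acts irreducibly, so it is a semisimple algebra, possibly extended by the scalars \cite{Jac}.

We use the following observation twice. Suppose that a nonzero ideal $\fl$ of $\fh$ consists of derivations of a nonzero bilinear or trilinear product on $\M$. The identity is not such a derivation, so $\fl$ is semisimple, and $\fh=\fl\oplus\fl'$ with $[\fl,\fl']=0$. The isotypic components of $\M$ under $\fl$ are $\fh$-invariant. Hence $\M$ is a sum of isomorphic irreducible $\fl$-modules.

a) Take $\fl=\ad(\M,\M)|_\M$ and write $\M=\M_1\oplus\dots\oplus\M_k$ with isomorphic irreducible summands. They are ideals of $\M$, so $[\M_i,\M_j,\M]=0$ for $i\neq j$. If $k>1$, then $\ad(\M_i,\M_i)$ annihilates some $\M_j$, and therefore all of them. This would give $\fl=0$. So $\M$ is simple, and Ling's theorem identifies it.

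The ideal $\ad(\M,\M)$ of $\fg(\V)$ is spanned by six elements and restricts onto $so(4,\CC)$, so it is isomorphic to $so(4,\CC)$. It maps $\V$ into $\M$, and complete reducibility gives $\V=\M\oplus\M'$. The joint kernel $\M'$ of an ideal of $\fg(\V)$ is $\fg(\V)$-invariant, so it is an ideal of $\V$.

b) Take $\fl=\ad(\V,\M)|_\M$. If $a\in\ad(\V,\M)$ and $w\in\V$, then $aw\in\M$, so $\ad(aw,y)$ vanishes on $\M$ for $y\in\M$. By (\ref{FI1}), $a$ is a derivation of each product $[\,,]_w$ on $\M$. Equivalently, the maps
\[
\varphi_w:\M\to\fl,\qquad\varphi_w(y)=\ad(w,y)|_\M,
\]
are $\fl$-equivariant. Since $\varphi_u\neq0$, the observation applies, and $\M$ contains the adjoint module of a simple ideal of $\fl$. But $\M$ is faithful and isotypic. So $\fl$ is simple and $\M=\fl\otimes Q$, with trivial action on $Q$.

By Schur's lemma, $\varphi_w(a\otimes q)=\ell_w(q)a$ for a linear form $\ell_w$ on $Q$. Thus
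\[
[w,a\otimes q,a'\otimes q']=\ell_w(q)\,[a,a']\otimes q'.
\]
Antisymmetry in the last two arguments requires $\ell_w(q)q'=\ell_w(q')q$. Since $\ell_u\neq0$, this forces $\dim Q=1$. Hence $\M$ is a simple Lie algebra, and the first formula of (\ref{lampi}) holds with $\lambda(u)=1$ and $\lambda(\M)=0$.

By Schur's lemma again, $\fl'$ consists of scalars. So $T(w,w'):=\ad(w,w')|_\M$ is an inner derivation of $\M$ plus a scalar $c(w,w')$. Applying the derivation $\ad(w,w')$ to $[w'',x,y]=\lambda(w'')[x,y]$ gives
\[
\lambda([w,w',w''])=-c(w,w')\lambda(w'').
\]
With $w=w''=u$ this shows that $c(u,\cdot\,)=0$. Then
\[
c(w,w')=-\lambda([w,w',u])=-\lambda([u,w,w'])=c(u,w)\lambda(w')=0.
\]
Therefore $\lambda$ vanishes on all brackets and every $T(w,w')$ is inner. Define $\pi$ by $T(u,w)=\ad_{\pi w}$, where $\ad_x=[x,\cdot\,]$ on $\M$. This is the second formula of (\ref{lampi}), and $\pi$ is the identity on $\M$.

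Next apply (\ref{FI2}) to $\ad([w,w',x],u)$ with $x\in\M$, and restrict to $\M$. With $T=T(w,w')$ we obtain
\[
-\ad_{Tx}=-T\,\ad_x-\lambda(w')\,\ad_x\ad_{\pi w}+\lambda(w)\,\ad_x\ad_{\pi w'}.
\]
The left side equals $-T\,\ad_x+\ad_xT$. Since $x$ is arbitrary and $\M$ has no centre,
\[
T(w,w')=\lambda(w)\,\ad_{\pi w'}-\lambda(w')\,\ad_{\pi w}.
\]
Finally, (\ref{FI2}) with $w=u$ and arbitrary $x,y,z\in\V$ gives
\[
\ad_{\pi[x,y,z]}=\sum_{\rm cyclic}T(x,y)\,\ad_{\pi z}=\sum_{\rm cyclic}\lambda(x)\,[\ad_{\pi y},\ad_{\pi z}].
\]
Together with $\lambda([x,y,z])=0$, this says that $(\lambda,\pi)$ is a homomorphism for the bracket (\ref{CG}).\done

\head{Proof of Theorem 1}To prove (\ref{core}) we may assume ${\cal N}=0$. The radical of $\V_\CC$ is stable under conjugation, so it vanishes too. Hence Lemma 2 applies to every minimal ideal of $\V_\CC$ and attaches a homomorphism to it: the projection along $\M'$ in case a), and $(\lambda,\pi)$ in case b).

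Distinct minimal ideals satisfy $[\M_1,\M_2,\V_\CC]\subset\M_1\cap\M_2=0$. So each of these homomorphisms is the identity on its own minimal ideal and zero on the others. In particular the minimal ideals are linearly independent and finite in number. Let ${\cal S}_\CC$ and $\G_\CC$ be the sums of those of type a) and b), respectively.

Each ideal of type b) excludes a complex hyperplane of vectors $u$, and such a hyperplane meets $\V$ in a proper subspace. We can therefore use a single real $u$ for all of them. Combining the homomorphisms gives
\[
\Phi:\V_\CC\to{\cal S}_\CC\oplus K(\G_\CC)\oplus\G_\CC.
\]
Its kernel is an ideal containing no minimal ideal, so it is zero. Its image contains ${\cal S}_\CC\oplus\G_\CC$, so it equals ${\cal S}_\CC\oplus\lambda(\V_\CC)\oplus\G_\CC$, and $\lambda(u)=1$. Since $u$ is real, the Lie bracket of $\G_\CC$ and the map $\Phi$ commute with conjugation. Taking real points gives (\ref{core}) with $U=\lambda(\V)$.

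The statement about $\fg(\V)$ follows from Lemma 1 and the form of the gauge algebra of $\C(\G,U)$.

Conversely, let $\C={\cal S}\oplus\C(\G,U)$, and let $x\neq0$ lie in an ideal. One of the spaces $[x,{\cal S},{\cal S}]$, $[x,\G,\G]$, $[x,1,\G]$ is nonzero. So the ideal contains a simple ideal of ${\cal S}$ or of $\G$, and it is not 2-solvable. The semidirect product $\C\ltimes\C^*$ with the coadjoint module is a metric 3-Lie algebra for the natural pairing \cite{BGS}. Its brackets with two arguments in $\C^*$ vanish, so its radical is $\C^*$ and its core is $\C$.\done

The metric restricts how the core can sit in $\V$. The following is proved in the appendix.

\head{Proposition 1}{\em Let $\V$ be metric, with core (\ref{core}). Then $\dim U$ is at most the index of $\V$. Let $\G_\alpha$ be a simple ideal of $\G$ with $\KK_\alpha=\RR$. Either $\V$ has a totally isotropic ideal of dimension $\dim\G_\alpha+1$, or $\V$ is an orthogonal sum $\G_\alpha\oplus\V'$ of vector spaces with
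\begin{equation}
[w,x,y]=\langle v,w\rangle[x,y],\qquad[x,y,z]=-\langle[x,y],z\rangle v,\qquad[w,w',x]=0\label{glue}
\end{equation}
for $x,y,z\in\G_\alpha$ and $w,w'\in\V'$. Here $\G_\alpha$ carries an invariant metric, $\V'$ is a metric 3-Lie subalgebra, and $v\in\V'$ is nonzero, null and central. Conversely, any such data define a metric 3-Lie algebra.}
\medskip

For example, every metric 3-Lie algebra of index less than $N^2$ for which $su(N)$ is an ideal of $\G$ has the form (\ref{glue}).

\section{BLG model on an arbitrary metric 3-Lie algebra (M2 $\leftrightarrow$ D2)}
By the D2-model with Lie algebra $\G$ and coupling $g\neq0$ we mean the $N=8$ Yang-Mills equations for $\G$-valued fields $A_\mu$, $Y^p$ $(p=1,\dots,7)$ and $\psi$:
\begin{align}
&\Gamma^\mu\nabla_\mu\psi+g\,\Gamma_{8p}[Y^p,\psi]=0,\label{Y1}\\
&\nabla^\mu\nabla_\mu Y^p=\tfrac i2g\,[\bar\psi,\Gamma_{8p}\psi]-g^2[Y^q,[Y^q,Y^p]],\label{Y2}\\
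&\nabla^\mu F_{\mu\nu}=g^2j_\nu,\qquad j_\nu:=[Y^p,\nabla_\nu Y^p]+\tfrac i2[\bar\psi,\Gamma_\nu\psi].\label{Y3}
\end{align}
Here $\nabla_\mu=\partial_\mu+[A_\mu,\cdot\,]$, and $F_{\mu\nu}$ is the field strength of $A_\mu$.

The next lemma is the duality of \cite{NS,GNP,Lor,EMP} in the form we need. We derive it because we also use it for Lie algebras that are not semisimple.

\head{Lemma 3}{\em Let $\G$ be any Lie algebra over $\KK$. A solution of (\ref{E1})-(\ref{E3}) for $\C(\G)$ with $\lambda(X^I)=g\delta^{I8}$ and $\lambda(\Psi)=0$ gives a solution of the D2-model, with $Y^p=\pi X^p$, $\psi=\pi\Psi$ and $\hat A_\mu=(A_\mu|B_\mu)$. Every solution of the D2-model arises in this way.}

\head{Proof}Put $Y^8=\pi X^8$. Then $D_\mu X^p=\nabla_\mu Y^p$, $D_\mu\Psi=\nabla_\mu\psi$ and
\[
D_\mu X^8=Z_\mu:=\nabla_\mu Y^8+gB_\mu.
\]
For $x,y,z\in\G$ we have $[X^8,x,y]=g[x,y]$ and $[x,y,z]=0$. Hence (\ref{E1}) is (\ref{Y1}), and (\ref{E2}) for $I=p$ is (\ref{Y2}). For $I=8$, (\ref{E2}) is $\nabla^\mu Z_\mu=0$. By (\ref{adC}) and (\ref{comC}),
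\[
J_\mu=\big(gZ_\mu\,\big|\,j_\mu+[Y^8,Z_\mu]\big),\qquad
\hat F_{\mu\nu}=\big(F_{\mu\nu}\,\big|\,\nabla_\mu B_\nu-\nabla_\nu B_\mu\big).
\]
Insert $gB_\mu=Z_\mu-\nabla_\mu Y^8$ in the second component of (\ref{E3}). The terms containing $Y^8$ cancel by the first component. The remaining equations are therefore
\begin{equation}
F_{\mu\nu}=-g\,\epsilon_{\mu\nu\rho}Z^\rho,\qquad
\nabla_\mu Z_\nu-\nabla_\nu Z_\mu=-g\,\epsilon_{\mu\nu\rho}j^\rho,\qquad
\nabla^\mu Z_\mu=0,\label{dual}
\end{equation}
where the first holds modulo the centre of $\G$.

The central two-form $F_{\mu\nu}+g\epsilon_{\mu\nu\rho}Z^\rho$ is closed, by the Bianchi identity and the third equation. We remove it by adding a central one-form to $A_\mu$, which does not change $\hat A_\mu$. Then $Z^\rho=\epsilon^{\rho\mu\nu}F_{\mu\nu}/2g$. The third equation becomes the Bianchi identity and the second becomes (\ref{Y3}).

Conversely, given a solution of the D2-model, define $Z_\mu$ by this formula, so that (\ref{dual}) holds. By the second equation, $Z_\mu$ is closed modulo $[\G,\G]$. Choose $Y^8$ with $\partial_\mu Y^8=Z_\mu$ modulo $[\G,\G]$. Then $B_\mu=(Z_\mu-\nabla_\mu Y^8)/g$ lies in $[\G,\G]$, as required.\done

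To return from the core to $\V$ we cannot simply set the other fields to zero. The core need not be a subalgebra, as (\ref{Lorentz}) already shows, so these fields have sources.

\head{Theorem 2}{\em Let $\V$ be a metric 3-Lie algebra and $\I$ a 2-solvable ideal. Projection maps the solutions of the BLG equations for $\V$ onto the solutions for $\V/\I$. A preimage of a given solution is obtained by solving finitely many linear differential equations in succession.}

\head{Proof}Solutions project to solutions because the equations are built from the three products of $E$. Now fix a solution for $\V/\I$.

{\it Evolution equations.} Choose any smooth lift of $\hat A_0$ to $\fg(\V)$. Introduce independent $\V$-valued fields $P^I_\mu$. Let $H_{\mu\nu}$ be the expression $-\epsilon_{\mu\nu\rho}J^\rho$ with $D_\mu X^I$ replaced by $P^I_\mu$. With $r=1,2$, consider (\ref{E1}) together with
\begin{equation}
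\begin{aligned}
D_0X^I&=P_0^I,&\qquad D_0P_r^I-D_rP_0^I&=H_{0r}X^I,\\
\hat F_{0r}&=H_{0r},& D_0P_0^I-D_rP_r^I&=-R^I.
\end{aligned}\label{evol}
\end{equation}
For the unknown $\phi=(X^I,P^I_\mu,\Psi,\hat A_r)$ this system has the form
\begin{equation}
\partial_0\phi+M^r\partial_r\phi=f(\phi,\hat A_0,\partial_r\hat A_0),\label{hyp}
\end{equation}
where $f$ is a polynomial built from the products of $E$. The matrices $M^r$ are constant and symmetric. For the spinor this holds because $\Gamma^0\Gamma^r$ is real and symmetric in a Majorana representation. The given solution, with $P^I_\mu=D_\mu X^I$, solves (\ref{hyp}) in $E/\J_0$, where $\J_k$ is the chain of Lemma 1.

{\it Initial data.} At $x^0=0$ choose arbitrary smooth lifts of $X^I$, $P_0^I$, $\Psi$ and $\hat A_1$. They determine $H_{12}$. The Gauss constraint $\hat F_{12}=H_{12}$ reads
\[
\partial_1\hat A_2+[\hat A_1,\hat A_2]=\partial_2\hat A_1+H_{12}.
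\]
This is a linear ordinary differential equation in $x^1$ for $\hat A_2$. Solve it starting from a lift of the given $\hat A_2$ on the line $x^1=0$. By uniqueness, the result projects to the given $\hat A_2$ on the whole initial plane. Finally set $P_r^I=D_rX^I$ there.

{\it Global existence.} Suppose that (\ref{hyp}) has been solved on $\RR^{1,2}$ in $E/\J_k$, with the projection of these initial data. Let $\phi_0$ be any smooth lift of that solution to $E/\J_{k+1}$. Write $\phi=\phi_0+\chi$, with $\chi$ valued in $\J_k/\J_{k+1}$.

Consider an iterated product with two or more factors $\chi$. Since $\J_k$ is an ideal, at some stage it multiplies two elements of $\J_k$, so it vanishes modulo $\J_{k+1}$. The terms without $\chi$ add up to an element of $\J_k/\J_{k+1}$, because $\phi_0$ solves the system modulo $\J_k$. Hence (\ref{hyp}) becomes an equation in $\J_k/\J_{k+1}$ of the form
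\begin{equation}
\partial_0\chi+M^r\partial_r\chi=f_1(x)\chi+f_0(x),\label{lin}
\end{equation}
with known smooth coefficients.

This is a linear symmetric hyperbolic system with constant principal part. It has a unique smooth solution on $\RR^{1,2}$ for any smooth initial data \cite{Fri}. No growth condition is needed, because the speed of propagation is bounded. Induction on $k$ gives a global solution of (\ref{hyp}) in $E$ which projects to the given one.

{\it Constraints.} From (\ref{evol}) we obtain
\[
D_0(P_r^I-D_rX^I)=D_rP_0^I+H_{0r}X^I-D_rD_0X^I-\hat F_{0r}X^I=0.
\]
So $P^I_\mu=D_\mu X^I$ everywhere, and (\ref{E1}) and (\ref{E2}) hold. The Bianchi identity and (\ref{Noether}) now give $\epsilon^{\mu\nu\rho}D_\mu(\hat F_{\nu\rho}-H_{\nu\rho})=0$. Since $\hat F_{0r}=H_{0r}$, this reduces to $D_0(\hat F_{12}-H_{12})=0$. The Gauss constraint holds initially, so it holds everywhere. This proves (\ref{E3}).\done

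We can now state the main result.

\head{Theorem 3}{\em Let $\V$ be any metric 3-Lie algebra, with core ${\cal S}\oplus\C(\G,U)$. In every solution of its BLG model, $\lambda(X^I)$ and $\lambda(\Psi)$ obey the free wave and Dirac equations. Fix constants $c^I\in U$ with $g_\alpha^2:=c_\alpha^Ic_\alpha^I\neq0$ for each $\alpha$, and consider the solutions with $\lambda(X^I)=c^I$ and $\lambda(\Psi)=0$.

a) (M2 $\to$ D2) Each of them projects to a solution of the BLG equations for ${\cal S}$ and, for each $\alpha$, to a solution of the D2-model with Lie algebra $\G_\alpha$ and coupling $g_\alpha$.

b) (D2 $\to$ M2) Any collection of solutions of these separate models is the projection of one solution of the BLG model on $\V$.

c) The remaining fields fall into finitely many layers. Each layer obeys linear inhomogeneous equations whose coefficients depend only on the core fields and the preceding layers.}

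\head{Proof}The map $\lambda$ annihilates all brackets, so applying it to (\ref{E1}) and (\ref{E2}) gives the free equations. The gauge algebra of the core is $\fg({\cal S})\oplus\bigoplus_\alpha\fg(\C(\G_\alpha))$. Once the $U$-components are fixed, the equations for the core therefore separate into those for ${\cal S}$ and those for each $\C(\G_\alpha)$.

The equations for $\C(\G_\alpha)$ are covariant under $Spin(8)$, and under its complexification if $\KK_\alpha=\CC$. In each of them we can rotate $c^I_\alpha$ to $g_\alpha\delta^{I8}$ and apply Lemma 3. This proves a). Lemma 3 and Theorem 2 with $\I={\cal N}$ prove b). The layers in c) are the quotients $\J_k/\J_{k+1}$, and the argument leading to (\ref{lin}) applies equally to (\ref{E1})-(\ref{E3}).\done

Admissible constants always exist, for example $c^I=g\delta^{I8}\,1$.

The mechanism of \cite{MP} uses the Lie algebra $\V_w$, where $w$ is the direction of the expectation value. Theorem 1 also controls this algebra for every $w$. Indeed, ${\cal N}$ is a solvable ideal of $\V_w$. In $\C(\G,U)_w$ the subspace $\G$ is an ideal with abelian quotient and bracket $\lambda(w)[x,y]$. Each complexified $A_4$ gives a Lie algebra of dimension four. Hence the complexified semisimple quotient of $\V_w$ consists of the complexified $\G_\alpha$ with $\lambda_\alpha(w)\neq0$, together with at most $m$ copies of $sl(2,\CC)$. No choice of $w$ produces any other simple factor.

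\subsection{Manin triples and Lie bialgebras}
\head{Definition}A Manin triple $({\cal D},{\cal A},{\cal A}^*)$ of 3-Lie algebras is a metric 3-Lie algebra ${\cal D}$ with two complementary totally isotropic subalgebras ${\cal A}$ and ${\cal A}^*$.
\medskip

This is the notion used in \cite{AR}. The definition in \cite{BGS} adds conditions on the mixed brackets. Theorem 3 applies to all Manin triples in either sense. Every core (\ref{core}) occurs among them, through the triple $(\C\ltimes\C^*,\C,\C^*)$.

We now construct an M2-model from an arbitrary Lie bialgebra $(\G,\G^*)$, where $\G$ need no longer be semisimple. The brackets listed in \cite{AR} cannot be used as they stand. They require invariant metrics on both $\G$ and $\G^*$. They also make $\ad(T^+,x)$, for $x\in\G$, act on $\G^*$ by the transpose of $\ad_x$ rather than by its negative. Since $x\mapsto\ad(T^+,x)$ must be a homomorphism, this is possible only if $[\G,[\G,\G]]=0$. The following algebra has the same dimension and needs no assumption.

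Let $\fd=\G\oplus\G^*$ be the Drinfeld double, with its canonical metric \cite{Dr}. Adjoin four vectors $T^\pm,\tilde T_\pm$ orthogonal to $\fd$, whose only nonzero products are $\langle T^+,\tilde T_-\rangle=\langle T^-,\tilde T_+\rangle=1$. Call the resulting space ${\cal D}$. Define its nonzero brackets, for $x,y,z\in\fd$, by
\begin{equation}
[T^+,x,y]=[\tilde T_+,x,y]=[x,y],\qquad[x,y,z]=-\langle[x,y],z\rangle\,(T^-+\tilde T_-).\label{Manin}
\end{equation}

\head{Proposition 2}{\em For every Lie bialgebra, ${\cal D}$ forms a Manin triple of 3-Lie algebras with
\[
{\cal A}=\G\oplus\RR T^+\oplus\RR T^-,\qquad{\cal A}^*=\G^*\oplus\RR\tilde T_+\oplus\RR\tilde T_-.
\]
Put $v=T^-+\tilde T_-$. The solutions of the BLG model on ${\cal D}$ with $\langle v,X^I\rangle=g\delta^{I8}$ and $\langle v,\Psi\rangle=0$ give solutions of the D2-model with Lie algebra $\fd$ and coupling $g$. Every solution of that model is obtained.}

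\head{Proof}Put $u=\frac12(T^++\tilde T_+)$. Then ${\cal D}$ is the orthogonal sum of the Lorentzian algebra $\RR u\oplus\fd\oplus\RR v$ and the nondegenerate central plane spanned by $T^+-\tilde T_+$ and $T^--\tilde T_-$. So it is a metric 3-Lie algebra. The subspaces ${\cal A}$ and ${\cal A}^*$ are complementary and totally isotropic. They are subalgebras because $\G$ and $\G^*$ are isotropic subalgebras of $\fd$, so that $\langle[x,y],z\rangle$ vanishes on each.

The span of $T^-$, $\tilde T_-$ and $T^+-\tilde T_+$ is central, hence a 2-solvable ideal. The quotient is $\C(\fd)$, with $\lambda=\langle v,\cdot\,\rangle$. Now apply Lemma 3 and Theorem 2.\done

The bialgebra is recovered from the brackets $[T^+,\cdot\,,\cdot\,]$ on $\G$ and $[\tilde T_+,\cdot\,,\cdot\,]$ on $\G^*$. Unlike in \cite{AR}, no 2-cocycle is required.

\subsection{Chern-Simons levels and WZW models}
The exact reduction ends in three-dimensional Yang-Mills theory. We do not obtain from it the two-dimensional $N=(4,4)$ WZW model proposed in \cite{AR}. A WZW action does arise from a Chern-Simons term when the world volume has a boundary \cite{EMSS,CS}. Its kinetic and Wess-Zumino terms are built from the Chern-Simons form, which here is $\kappa$. For $A_4$ the two levels are known to be opposite \cite{VR}. Theorem 1 gives the general statement.

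\head{Theorem 4}{\em Let $\V$ be any metric 3-Lie algebra, and identify a Levi subalgebra of $\fg(\V)_\CC$ with $so(4,\CC)^m\oplus\G_\CC$ by Theorem 1. Then $\kappa$ vanishes on $\G_\CC$, and the two $sl(2,\CC)$ factors of each $so(4,\CC)$ have opposite levels, possibly zero. In particular, $\kappa$ vanishes on every compact simple subalgebra of $\fg(\V)$ not isomorphic to $su(2)$.}

\head{Proof}We work over $\CC$. Choose $u\in\V_\CC$ with $\lambda(u)=1$ whose image in each copy of $A_4$ is not null for the standard metric of $A_4$. The subalgebra $\ad(u,\V_\CC)$ is totally isotropic, since by (\ref{kappa})
\[
\kappa(\ad(u,x),\ad(u,y))=\langle[u,x,u],y\rangle=0.
\]
Its image modulo the radical of $\fg(\V)_\CC$ is $\mathfrak p=so(3,\CC)^m\oplus\G_\CC$. The last summand is read off from (\ref{adC}). Each $so(3,\CC)$ is the stabilizer of the image of $u$, and is diagonal in $sl(2,\CC)\oplus sl(2,\CC)$. By Levi's theorem, $\ad(u,\V_\CC)$ has a subalgebra which maps isomorphically onto $\mathfrak p$.

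By the Malcev--Harish-Chandra theorem \cite{Jac}, any semisimple subalgebra can be moved into a given Levi subalgebra by a product of automorphisms $\exp(\ad\,n)$, with $n$ in the nilradical. These preserve $\kappa$ and act trivially modulo the radical. So $\kappa$ vanishes on the copy of $\mathfrak p$ in our Levi subalgebra. Distinct simple factors are orthogonal for any invariant form. Hence the vanishing on a diagonal $so(3,\CC)$ says that the two levels add up to zero.

Finally, the complexification of a compact simple subalgebra other than $su(2)$ is simple of dimension greater than three. Move it into the Levi subalgebra in the same way. It projects to zero in each $sl(2,\CC)$, so it lies in $\G_\CC$.\done

Consequently the boundary WZW action of a BLG model vanishes on all maps into a compact simple subgroup of rank at least two. For example, the $N=(4,4)$ model on $SU(3)$ \cite{SSTV} cannot be obtained in this way from any Manin triple. Likewise, no choice of signature allows a BLG model to contain the Chern-Simons term of the $U(N)_k\times U(N)_{-k}$ theory \cite{ABJM} with $N\geq3$ and $k\neq0$.

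\section*{Conclusions}
Every finite-dimensional BLG model has a core, described by an algebra ${\cal S}$ of $A_4$ type, a semisimple Lie algebra $\G$ and a space $U$ of couplings. All such data occur, already among Manin triples. The model projects exactly onto the corresponding $A_4$ models and D2-models, and every solution of these lifts back globally through linear equations. This settles the classification problem for M2-models modulo the radical. Moreover, every Lie bialgebra yields an M2-model related in both directions to the D2-model of its double.

Our results are classical. We have not classified the radicals, and we do not claim that the negative-norm states of a general indefinite model can be removed. The linear structure of the fields in the radical may be useful for that question.

\section*{Appendix}
{\bf The invariant metric on a D2 factor: proof of Proposition 1}
\medskip

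For $\xi\in U^*$ write $\xi\circ\lambda=\langle v_\xi,\cdot\,\rangle$. The vector $v_\xi$ is orthogonal to all brackets, so it is central. Central vectors lie in ${\cal N}$, on which $\lambda$ and $\pi$ vanish. Hence the $v_\xi$ form a totally isotropic subspace of dimension $\dim U$. This proves the first claim.

Now write $(\lambda,\pi)$ for the surjective homomorphism $\V\to\C(\G_\alpha)$, and let $\lambda=\langle v,\cdot\,\rangle$. By the above, $v$ is nonzero, null and central, and $\pi v=0$. Define $\pi^*:\G_\alpha^*\to\V$ by $\langle\pi^*\eta,y\rangle=\eta(\pi y)$, and let $W$ be its image. Then $W^\perp=\ker\pi$.

Choose $u$ with $\lambda(u)=1$ and $\pi u=0$. The operators $\ad(u,x)$ are skew and satisfy $\pi[u,x,y]=[\pi x,\pi y]$. So they act on $W\cong\G_\alpha^*$ by the coadjoint representation. This representation is irreducible, so the metric on $W$ is either zero or nondegenerate.

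If it is zero, then $W\oplus\RR v$ is totally isotropic of dimension $\dim\G_\alpha+1$. It is an ideal, being the orthogonal complement of the ideal $\ker(\lambda,\pi)$.

If it is nondegenerate, then $\V=W\oplus\V'$ with $\V'=\ker\pi$, and we identify $W$ with $\G_\alpha$ by $\pi$. We have $v\in\V'$ and $\lambda(W)=0$. Let $x,y,z\in W$ and $w,w',w''\in\V'$. By (\ref{CG}),
\[
\pi[w,w',w'']=\pi[w,w',x]=\pi[x,y,z]=0,\qquad\pi[w,x,y]=\lambda(w)[x,y].
\]
So the only nonzero components of the alternating form $\langle[\,\cdot\,,\cdot\,,\cdot\,],\cdot\,\rangle$ with an argument in $W$ are
\[
\langle[w,x,y],z\rangle=\langle v,w\rangle\langle[x,y],z\rangle.
\]
This shows that the metric on $\G_\alpha$ is invariant, that $\V'$ is a subalgebra, and that (\ref{glue}) holds.

For the converse, take the orthogonal sum of $\V'$ and the Lorentzian algebra $\RR u_0\oplus\G_\alpha\oplus\RR v_0$. The vector $n=v_0-v$ is null and central, so $n^\perp/\RR n$ is a metric 3-Lie algebra. The map $x+w\mapsto x+w+\langle v,w\rangle u_0$ identifies $\G_\alpha\oplus\V'$ isometrically with this quotient. By (\ref{Lorentz}), the resulting brackets are those of $\V'$ together with (\ref{glue}).\done

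\begin{thebibliography}{99}
\bibitem{BL} J. Bagger and N. Lambert, ``Modeling multiple M2's,'' hep-th/0611108; ``Gauge symmetry and supersymmetry of multiple M2-branes,'' arXiv:0711.0955.
\bibitem{Gus} A. Gustavsson, ``Algebraic structures on parallel M2-branes,'' arXiv:0709.1260.
\bibitem{Fil} V. T. Filippov, ``$n$-Lie algebras,'' Siberian Math. J. 26 (1985) 879.
\bibitem{Euclid} P.-A. Nagy, ``Prolongations of Lie algebras and applications,'' arXiv:0712.1398; G. Papadopoulos, ``M2-branes, 3-Lie algebras and Pl\"ucker relations,'' arXiv:0804.2662; J. P. Gauntlett and J. B. Gutowski, ``Constraining maximally supersymmetric membrane actions,'' arXiv:0804.3078.
\bibitem{MP} S. Mukhi and C. Papageorgakis, ``M2 to D2,'' arXiv:0803.3218.
\bibitem{GNP} U. Gran, B. E. W. Nilsson and C. Petersson, ``On relating multiple M2 and D2-branes,'' arXiv:0804.1784.
\bibitem{Lor} J. Gomis, G. Milanesi and J. G. Russo, ``Bagger-Lambert theory for general Lie algebras,'' arXiv:0805.1012; S. Benvenuti, D. Rodr\'iguez-G\'omez, E. Tonni and H. Verlinde, ``$N=8$ superconformal gauge theories and M2 branes,'' arXiv:0805.1087; P.-M. Ho, Y. Imamura and Y. Matsuo, ``M2 to D2 revisited,'' arXiv:0805.1202.
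\bibitem{EMP} B. Ezhuthachan, S. Mukhi and C. Papageorgakis, ``D2 to D2,'' arXiv:0806.1639.
\bibitem{NS} H. Nicolai and H. Samtleben, ``Chern-Simons vs. Yang-Mills gaugings in three dimensions,'' hep-th/0303213; B. de Wit, H. Nicolai and H. Samtleben, ``Gauged supergravities in three dimensions: a panoramic overview,'' hep-th/0403014.
\bibitem{dM1} P. de Medeiros, J. Figueroa-O'Farrill and E. M\'endez-Escobar, ``Lorentzian Lie 3-algebras and their Bagger-Lambert moduli space,'' arXiv:0805.4363.
\bibitem{dM2} P. de Medeiros, J. Figueroa-O'Farrill and E. M\'endez-Escobar, ``Metric Lie 3-algebras in Bagger-Lambert theory,'' arXiv:0806.3242.
\bibitem{dM3} P. de Medeiros, J. Figueroa-O'Farrill, E. M\'endez-Escobar and P. Ritter, ``Metric 3-Lie algebras for unitary Bagger-Lambert theories,'' arXiv:0902.4674.
\bibitem{HMS} P.-M. Ho, Y. Matsuo and S. Shiba, ``Lorentzian Lie (3-)algebra and toroidal compactification of M/string theory,'' arXiv:0901.2003.
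\bibitem{Ling} W. X. Ling, ``On the structure of $n$-Lie algebras,'' PhD thesis, Siegen (1993).
\bibitem{BWL} R. Bai, W. Wu and Z. Li, ``Metric $n$-Lie algebras,'' arXiv:1004.3825.
\bibitem{AR} M. Aali-Javanangrouh and A. Rezaei-Aghdam, ``M2 to D2 and vice versa by 3-Lie and Lie bialgebra,'' arXiv:1604.05183.
\bibitem{BGS} C. Bai, L. Guo and Y. Sheng, ``Bialgebras, the classical Yang-Baxter equation and Manin triples for 3-Lie algebras,'' arXiv:1604.05996.
\bibitem{DBG} C. Du, C. Bai and L. Guo, ``3-Lie bialgebras and 3-Lie classical Yang-Baxter equations in low dimensions,'' arXiv:1705.05993; Y. Chen, C. Kang, J. L\"u and S. Yu, ``Manin triples associated to $n$-Lie bialgebras,'' arXiv:2307.15075.
\bibitem{dM4} P. de Medeiros, J. Figueroa-O'Farrill, E. M\'endez-Escobar and P. Ritter, ``On the Lie-algebraic origin of metric 3-algebras,'' arXiv:0809.1086.
\bibitem{Kas} Sh. M. Kasymov, ``On a theory of $n$-Lie algebras,'' Algebra i Logika 26 (1987) 277.
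\bibitem{ALMY} H. Awata, M. Li, D. Minic and T. Yoneya, ``On the quantization of Nambu brackets,'' hep-th/9906248.
\bibitem{Jac} N. Jacobson, {\it Lie Algebras}, Interscience (1962), Chapters II and III.
\bibitem{Fri} K. O. Friedrichs, ``Symmetric hyperbolic linear differential equations,'' Comm. Pure Appl. Math. 7 (1954) 345.
\bibitem{Dr} V. G. Drinfeld, ``Hamiltonian structures on Lie groups, Lie bialgebras and the geometric meaning of the classical Yang-Baxter equations,'' Soviet Math. Dokl. 27 (1983) 68.
\bibitem{EMSS} S. Elitzur, G. Moore, A. Schwimmer and N. Seiberg, ``Remarks on the canonical quantization of the Chern-Simons-Witten theory,'' Nucl. Phys. B326 (1989) 108.
\bibitem{CS} C.-S. Chu and D. J. Smith, ``Multiple self-dual strings on M5-branes,'' arXiv:0909.2333.
\bibitem{VR} M. Van Raamsdonk, ``Comments on the Bagger-Lambert theory and multiple M2-branes,'' arXiv:0803.3803.
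\bibitem{SSTV} Ph. Spindel, A. Sevrin, W. Troost and A. Van Proeyen, ``Extended supersymmetric $\sigma$-models on group manifolds I,'' Nucl. Phys. B308 (1988) 662.
\bibitem{ABJM} O. Aharony, O. Bergman, D. L. Jafferis and J. Maldacena, ``$N=6$ superconformal Chern-Simons-matter theories, M2-branes and their gravity duals,'' arXiv:0806.1218.
\end{thebibliography}
\end{document}
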